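\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{theoA}{Theorem A}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Hofer-Zehnder capacity without Floer homology]
{Finiteness of $\pi_1$-sensitive Hofer-Zehnder capacity without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frauenfelder and Pajitnov showed that the unit cotangent disk bundle of a
rationally inessential manifold has finite $\pi_1$-sensitive Hofer-Zehnder
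capacity. We deduce their theorem from a gradient flow in finite dimensions
and the Serre spectral sequence.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the following
result of Frauenfelder and Pajitnov \cite{FP}.

\begin{theoA}
Let $M$ be a closed, connected, oriented Riemannian $n$-manifold which is
rationally inessential. Then its unit cotangent disk bundle satisfies
$$c_{HZ}(D^*M)\leq c^0_{HZ}(D^*M)<\infty .$$
\end{theoA}

Here $c^0_{HZ}$ is the $\pi_1$-sensitive capacity, and the hypothesis means
that the classifying map $\lambda_M\colon M\to B\pi_1(M)$ sends $[M]$ to zero
in rational homology. In fact it is enough that this happens with
$\ff_p$-coefficients for one prime $p>3n$ (Theorem~\ref{t:modp}), which is a
strictly weaker condition.

The proof in \cite{FP}, the only one we know of, rests on three substantial
results. These are an $S^1$-equivariant form of Irie's estimate of the
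capacity by symplectic homology \cite{Irie}, Viterbo's isomorphism between
equivariant symplectic homology and equivariant loop space homology
\cite{V2}, and Goodwillie's theorem on the localization of the latter
\cite{Go}. The finiteness results of \cite{AFO} and \cite{BDHO}, which hold
under other hypotheses, also go through symplectic homology.

We use none of these results. Instead we replace the circle by a group of
prime order $p$, which has two advantages. First, this symmetry survives when
loops are replaced by polygons. The capacity can then be estimated by pushing
a single ball upwards along the gradient of a Riemann sum for the action, and
counting a single intersection point (Section~\ref{s:criterion}). Secondly,
cutting a loop into $p$ arcs leads to fibrations whose fibers are $p$-th
powers, and in positive degrees below $p$ the group permutes the K\"unneth
summands of such a power freely. This observation takes the place of
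Goodwillie's theorem (Section~\ref{s:iness}).

The plan of killing $[M]$ in equivariant loop space homology is that of
\cite{FP}, and for simply connected $M$ it goes back to Viterbo's work on the
Weinstein conjecture \cite{V1,V2}. Finite-dimensional models of the action
were developed by Chaperon \cite{Ch} and, on cotangent bundles, by Viterbo
\cite{V1} and Kragh \cite{Kr}. Ours is cruder, since its critical points are
only approximate orbits. The linking argument follows the pattern of
Hofer-Viterbo \cite{HV} and Hofer-Zehnder \cite[Chapter 3]{HZ}, and the
observation on $p$-th powers is familiar from Steenrod's construction of
the reduced powers.

\section{The Hofer-Zehnder capacity}

\begin{defi}
Let $W$ be a symplectic manifold. A smooth function $H\colon W\to[0,\infty)$
with compact support in the interior of $W$ is \emph{simple} if it equals
$\max H$ on a nonempty open set and has no critical values besides $0$ and
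$\max H$. We call a simple function \emph{admissible} if every contractible
orbit $\rr/T\zz\to W$ of its Hamiltonian flow with $0<T\leq 1$ is constant.
The supremum of $\max H$ over admissible $H$ is $c^0_{HZ}(W)$.
\end{defi}

Omitting the word ``contractible'' defines $c_{HZ}(W)$, so that
$c_{HZ}\leq c^0_{HZ}$.

Until Section~\ref{s:nonor}, $M$ is a closed, connected, oriented Riemannian
manifold of dimension $n\geq1$, and $\rho>0$ is a fixed number smaller than
its injectivity radius. We identify $T^*M$ with $TM$ and write its points as
$z=(x,y)$ with $y\in T_xM$. For a function $K$ on $TM$, let
$K_x,K_y\in T_xM$ be its horizontal and vertical gradients with respect to
the Levi-Civita connection. Hamilton's equations read
\begin{equation}\label{f:ham}
\dot x=K_y,\qquad \nabla_t y=-K_x .
\end{equation}

\section{A criterion for finiteness}\label{s:criterion}

Let $p$ be an odd prime and $G=\zz/p$. Unless stated otherwise, homology and
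cohomology have coefficients in $\ff_p$. For a $G$-space $Y$ put
$Y_G=Y\times_G EG$, where $EG=S^\infty$, and let $H_*^G(Y)$ and $H^*_G(Y)$ be
the homology and cohomology of $Y_G$. If $M$ lies in the fixed set of $Y$,
the image of $[M]\times[pt]\in H_n(M\times BG)$ in $H_n^G(Y)$ is again denoted
by $[M]$.

Let $\Lambda M$ be the space of continuous loops $\rr/\zz\to M$, and
$\Lambda^\ell M$ the subspace of $\ell$-Lipschitz loops. The group $G$ acts on
both by rotation, fixing the set $M$ of constant loops.

\begin{theo}\label{t:criterion}
Let $\ell>0$. If $[M]=0$ in $H_n^G(\Lambda^\ell M)$, then
$c^0_{HZ}(D^*M)\leq\ell$.
\end{theo}

For the rest of this section suppose that $H$ is an admissible function on
$D^*M$ with $m=\max H>\ell$. We shall show that $[M]\neq0$ in
$H_n^G(\Lambda^\ell M)$.

Compactly supported Hamiltonian diffeomorphisms act transitively on the open
disk bundle, so we may assume that $H=m$ near a point $(o,0)$ of the zero
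section. Choose a smooth function $h$ on $[0,\infty)$ with $h=0$ on $[0,1]$,
$0\leq h'\leq \ell$ everywhere, and $h'=\ell$ on $[m/\ell,\infty)$. Then
$h(s)\geq \ell s-m$ for all $s$. Extend $H$ by zero and put
$$K(x,y)=h(|y|)-H(x,y).$$
The gradients $K_x$ and $K_y$ are bounded. In particular the Hamiltonian flow
$\phi^t$ of $K$ is complete.

Let $N\geq3$ be an integer and $\tau=1/N$. Denote by $\PP\subset M^N$ the open
set of all $x=(x_j)_{j\in\zz/N}$ such that $d(x_j,x_{j+1})<\rho$ for all $j$
and the closed geodesic polygon with these vertices is contractible. Let
$\EE\subset(TM)^N$ be the preimage of $\PP$, with points $z=(z_j)$,
$z_j=(x_j,y_j)$. Define the \emph{discrete action} $A\colon\EE\to\rr$ by
$$A(z)=\sum_j\big(\langle y_j,v_j\rangle-\tau K(z_j)\big),
\qquad v_j=\exp_{x_j}^{-1}(x_{j+1}).$$
It is invariant under cyclic shifts of the indices. Let $\Delta\subset M^N$
be the diagonal copy of $M$. Since $K\geq -m$ and $K\geq\ell|y|-2m$, we have
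\begin{equation}\label{f:upper}
\begin{aligned}
A(z)&\leq m &&\text{if } x\in\Delta,\\
A(z)&\leq 2m &&\text{if } d(x_j,x_{j+1})\leq\tau\ell\text{ for all }j.
\end{aligned}
\end{equation}

Let $\Pi$ denote parallel transport forward along an edge of the polygon.
If $x_j$ and $x_{j+1}$ move with velocities $\xi$ and $\xi'$, the covariant
derivative of $v_j$ is $J'(0)$, where $J$ is the Jacobi field along
$t\mapsto\exp_{x_j}(tv_j)$ with $J(0)=\xi$ and $J(1)=\xi'$. By the Jacobi
equation,
$J'(0)=\Pi^{-1}\xi'-\xi+O\big(|v_j|^2(|\xi|+|\xi'|)\big)$. Hence the vertical
and horizontal gradients of $A$ are
\begin{align}
A_{y_j}&=v_j-\tau K_y(z_j),\label{f:Ay}\\
A_{x_j}&=\Pi y_{j-1}-y_j-\tau K_x(z_j)
 +O\big(|v_{j-1}|^2|y_{j-1}|+|v_j|^2|y_j|\big).\label{f:Ax}
\end{align}
Here and below the implied constants do not depend on $N$, $j$ or $z$.

We rescale the gradient so that its flow will not leave $\EE$. Choose a
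smooth, shift invariant, compactly supported function
$\chi\colon\PP\to[0,1]$ which equals $1$ where all $|v_j|\leq\rho/2$. Let $Z$
be the vector field on $\EE$ with horizontal components $\chi A_{x_j}$ and
vertical components $(1+|y_j|^2)A_{y_j}$, and put
$$Q=dA(Z)=\sum_j\Big(\chi\,|A_{x_j}|^2+(1+|y_j|^2)\,|A_{y_j}|^2\Big).$$

\begin{lemm}\label{l:gradient}
Let $\delta>0$. If $N$ is large enough, then $Q\geq\tau^4$ on
$\{A\geq m+\delta\}$.
\end{lemm}

\begin{proof}
Suppose that for arbitrarily large $N$ there is $z\in\EE$ with
$A(z)\geq m+\delta$ and $Q(z)<\tau^4$. Then $|A_{y_j}|$ and $|y_j||A_{y_j}|$
are at most $\tau^2$. By \eqref{f:Ay},
\begin{equation}\label{f:stepx}
v_j=\tau K_y(z_j)+O(\tau^2).
\end{equation}
In particular $v_j=O(\tau)$. For large $N$ we therefore have $\chi(x)=1$, so
$|A_{x_j}|\leq\tau^2$, and \eqref{f:Ax} gives
\begin{equation}\label{f:stepy}
y_j=\Pi y_{j-1}-\tau K_x(z_j)+O\big(\tau^2(1+|y_{j-1}|+|y_j|)\big).
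\end{equation}

Consider the function $\alpha=\langle y,K_y\rangle-K$ on $TM$. Where
$|y|\geq1$ we have $\alpha\leq\ell|y|-h(|y|)\leq m$, and at a critical point
of $K$ we have $\alpha=-K\leq m$. Thus $S=\{\alpha\geq m+\delta/2\}$ is a
compact subset of $\{|y|<1\}$ containing no critical point of $K$. By
\eqref{f:Ay},
$$\frac1N\sum_j\alpha(z_j)=A(z)-\sum_j\langle y_j,A_{y_j}\rangle
\geq m+\delta-\tau .$$
So for large $N$ some $z_j$ lies in $S$, and after a shift $z_0\in S$.

Equation \eqref{f:stepy} implies $1+|y_j|\leq(1+O(\tau))(1+|y_{j-1}|)$. Since
$|y_0|<1$, all the $z_j$ lie in a compact set independent of $N$. It follows
from \eqref{f:stepx} and \eqref{f:stepy} that $d(z_j,z_{j+1})=O(\tau)$ in a
fixed Riemannian metric on $TM$, and then that
$$\Pi^{-1}y_{j+1}=y_j-\tau K_x(z_j)+O(\tau^2).$$
This equation and \eqref{f:stepx} describe a step of Euler's method for
\eqref{f:ham}, so $d(z_{j+1},\phi^\tau z_j)=O(\tau^2)$. The maps $\phi^t$,
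$0\leq t\leq1$, are uniformly Lipschitz on compact sets. Adding up the errors
we obtain
$$d(z_j,\phi^{j\tau}z_0)=O(\tau),\qquad 0\leq j\leq N.$$

Pass to a subsequence $N\to\infty$ along which $z_0$ converges to a point
$z_*\in S$. Since $z_N=z_0$, we get $\phi^1z_*=z_*$. The orbit of $z_*$ is
nonconstant, because $z_*$ is not critical. It is contractible, because its
projection to $M$ is a uniform limit of contractible polygons. Finally,
$K=-H$ on the open disk bundle, which contains $z_*$ and is invariant under
the flow of $H$. So this orbit, run backwards, is an orbit of $H$. This
contradicts admissibility.
\end{proof}

Consider the following complement to the diagonal in $(T_oM)^N$, with a shift
invariant norm:
$$V=\Big\{w\in(T_oM)^N:\sum_jw_j=0\Big\},\qquad
\|w\|^2=N\sum_j|w_{j+1}-w_j|^2 .$$

\begin{lemm}\label{l:ball}
For all large $N$ there are a closed ball $D\subset V$ centered at $0$ and a
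smooth $\zz/N$-equivariant map $f\colon D\to M^N$ such that
\begin{enumerate}
\item[(i)] $f^{-1}(\Delta)=\{0\}$, and $f$ is transverse to $\Delta$;
\item[(ii)] every $x\in f(\partial D)$ has $d(x_j,x_{j+1})>\tau\ell$ for some
$j$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $0<r<\rho/2$ so small that $K=-m$ on $\{d(x,o)\leq r,\ |y|\leq r\}$ and
that $d(\exp_o\xi,\exp_o\xi')\geq|\xi-\xi'|/2$ for $|\xi|,|\xi'|\leq r$. As
$K\leq\ell|y|$, there is $c>0$ with
$$K(x,y)\leq-m+c|y|^2\qquad\text{whenever } d(x,o)\leq r .$$
The number $\delta=r^2/(32c)$ does not depend on $N$. Take $N$ so large that
Lemma~\ref{l:gradient} holds for this $\delta$.

Let $D=\{\|w\|\leq r\}$. For $w\in D$ the $w_j$ have mean zero, so
$|w_j|\leq\sum_i|w_{i+1}-w_i|\leq\|w\|\leq r$. We can therefore define an
equivariant map $\sigma\colon D\to\EE$ by
$$x_j=\exp_ow_j,\qquad y_j=\frac{v_j}{2c\tau}.$$
These polygons are contractible, as one sees by scaling $w$ to $0$. We have
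\begin{equation}\label{f:lower}
A(\sigma(w))\geq m+\sum_j\big(\langle y_j,v_j\rangle-c\tau|y_j|^2\big)
=m+\sum_j\frac{|v_j|^2}{4c\tau}\geq m+\frac{\|w\|^2}{16c}.
\end{equation}
In particular $A\geq m+2\delta$ on $\sigma(\partial D)$.

Let $\beta\colon\rr\to[0,1]$ be smooth, equal to $0$ on $(-\infty,m+\delta]$
and to $1$ on $[m+2\delta,\infty)$. By Lemma~\ref{l:gradient}, the field
$\beta(A)Z/Q$, extended by zero, is smooth on $\EE$, and its $j$-th vertical
component has norm at most $\tau^{-2}(1+|y_j|^2)^{1/2}$. So along a trajectory
the $|y_j|$ grow at most exponentially. Moreover $x$ moves only inside the
compact support of $\chi$. Hence this field has a complete flow $\psi^t$. The
flow is equivariant, and $\frac{d}{dt}A=\beta(A)$ along it.

Define $f$ as the projection to $M^N$ of $\psi^m\circ\sigma$. By
\eqref{f:lower}, the action of $\psi^m(\sigma(w))$ exceeds $m$ for $w\neq0$
and exceeds $2m$ for $w\in\partial D$. In view of \eqref{f:upper}, this gives
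$f^{-1}(\Delta)\subset\{0\}$ and (ii). Since $A(\sigma(0))=m$, the flow fixes
$\sigma(w)$ for $w$ near $0$. So $f(0)=(o,\dots,o)$, and $df_0$ is the
inclusion of $V$, which is transverse to $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Apply Lemma~\ref{l:ball} with $N$ divisible by $p$, so that $G\subset\zz/N$.
The set $U=M^N\setminus f(\partial D)$ is open and invariant. By (ii), the
sampling map $\gamma\mapsto(\gamma(j/N))_j$ sends $\Lambda^\ell M$ into $U$.
It is $G$-equivariant and identifies the constant loops with $\Delta$. If
$[M]=0$ in $H_n^G(\Lambda^\ell M)$, then for large odd $k$ and $e\in S^k$ the
submanifold $\Delta\times\{e\}$ of $U\times_GS^k$ is therefore homologous to
zero mod $p$.

On the other hand, $f^{-1}(U)$ is open in the interior of $D$, and $f$ induces
a proper map
$$f^{-1}(U)\times_GS^k\longrightarrow U\times_GS^k$$
of codimension $n$ between manifolds without boundary. Both are oriented,
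since a group of odd order preserves the orientations of the connected
manifolds $V$, $M^N$ and $S^k$. The intersection number with this map is thus
a homomorphism $H_n(U\times_GS^k)\to\ff_p$. By (i), the map meets
$\Delta\times\{e\}$ only at the point $[0,e]$ of its domain, and does so
transversely. The intersection number is $\pm1$, a contradiction.
\end{proof}

\section{Inessential manifolds and their loop spaces}\label{s:iness}

Let $u$ be a generator of $H^2(BG)$; all its powers are nonzero. We use the
Serre spectral sequence with local coefficients, which is a spectral sequence
of modules over the cohomology of the base (see \cite[Chapter 5]{Mc}).

\begin{lemm}\label{l:power}
Let $E\to B$ be a $G$-map and a Serre fibration, with $B$ path connected.
Suppose that the fiber over a fixed point $b\in B$ is $F^p$, where $F$ is path
connected and $G$ permutes the factors cyclically. Suppose also that the
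monodromy of $\pi_1(B,b)$ preserves each K\"unneth summand
$H_{t_1}(F)\otimes\dots\otimes H_{t_p}(F)$ of $H_*(F^p)$. If $a\in H^d_G(E)$
and $d<p$, then $u^da$ lies in the image of $H^{3d}_G(B)$.
\end{lemm}

\begin{proof}
The fibration $E_G\to B_G$ has fiber $F^p$, its base has fundamental group
$\pi_1(B)\rtimes G$, and the rows of its spectral sequence are
$E_2^{*,t}=H^*(B_G;H^t(F^p))$.

Let $0<t<p$. No multi-index $(t_1,\dots,t_p)$ with sum $t$ is constant, so
$G$ permutes the K\"unneth summands of $H_t(F^p)$ freely, and likewise the
dual summands of $H^t(F^p)$. Choosing one summand from each orbit, we get a
$\pi_1(B)$-submodule $L$ with $H^t(F^p)=\bigoplus_{g\in G}gL$. In other words,
the local system $H^t(F^p)$ is the direct image of $L$ under the $p$-fold
covering $B\times EG\to B_G$. Pull-back to this covering, followed by
projection to $L$, is therefore an isomorphism
$E_2^{*,t}\to H^*(B\times EG;L)$ (Shapiro's lemma). As $u$ pulls back to zero
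on $B\times EG$, it annihilates $E_2^{*,t}$, and hence $E_\infty^{*,t}$.

Index the Serre filtration $\Phi_0\subset\Phi_1\subset\cdots$ of $H^*_G(E)$ by
the fiber degree, so that $\Phi_t/\Phi_{t-1}=E_\infty^{*,t}$. We have shown
that $u\Phi_t\subset\Phi_{t-1}$ for $0<t<p$. Since $a\in\Phi_d$, we get
$u^da\in\Phi_0$. The fiber being connected, $\Phi_0$ is the image of
$H^*_G(B)$.
\end{proof}

\begin{prop}\label{p:vanish}
If $p>3n$ and $(\lambda_M)_*[M]=0$ in $H_n(B\pi_1(M);\ff_p)$, then $[M]=0$ in
$H_n^G(\Lambda^\ell M)$ for some $\ell>0$.
\end{prop}

\begin{proof}
Let $\pi=\pi_1(M)$ and let $X$ be the universal cover of $M$. For a
$\pi$-space $Y$ write $Y_\pi=Y\times_\pi E\pi$. Consider the $G$-maps
$$X_\pi\overset{i}{\longrightarrow}(\Lambda X)_\pi
\overset{\mathrm{ev}}{\longrightarrow}(X^p)_\pi
\overset{q}{\longrightarrow}B\pi ,$$
where $G$ acts trivially on $E\pi$, the map $i$ is the inclusion of constant
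loops, and $\mathrm{ev}$ is evaluation at the times $j/p$. Under the homotopy
equivalence $X_\pi\to M$ the composition becomes $\lambda_M$.

Both $\mathrm{ev}$ and $q$ satisfy the hypotheses of Lemma~\ref{l:power}. The
fiber of $q$ is $X^p$, on which $\pi$ acts factor by factor. The fiber of
$\mathrm{ev}$ over a diagonal point is $(\Omega X)^p$, and $\Omega X$ is path
connected because $X$ is simply connected. Its monodromy attaches paths to the
ends of each of the $p$ arcs and applies a deck transformation, so it too acts
factor by factor.

Let $a\in H^n_G((\Lambda X)_\pi)$. The lemma gives $u^na=\mathrm{ev}^*a_1$
with $\deg a_1=3n<p$, and then $u^{3n}a_1=q^*a_2$ with
$a_2\in H^{9n}(B\pi\times BG)$. Hence
$$u^{4n}\,i^*a=(\lambda_M\times\mathrm{id})^*a_2
\qquad\text{in } H^{9n}(M\times BG).$$
Evaluate both sides on $[M]\times\zeta$, where $\zeta\in H_{8n}(BG)$ and
$\langle u^{4n},\zeta\rangle=1$. We obtain
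$$\langle i^*a,[M]\times[pt]\rangle
=\langle a_2,(\lambda_M)_*[M]\times\zeta\rangle=0 .$$
Since $a$ was arbitrary and $\ff_p$ is a field, $i_*([M]\times[pt])=0$.
Applying the projection $(\Lambda X)_\pi\to\Lambda M$, we find that $[M]=0$ in
$H_n^G(\Lambda M)$.

Singular chains have compact support, so $[M]$ vanishes already in $H_n^G(C)$
for some compact invariant set $C$ with $M\subset C\subset\Lambda M$. The
loops in $C$ are equicontinuous. Thus there is a multiple $k$ of $p$ such that
$d(\gamma(t),\gamma(t+1/k))<\rho$ for all $\gamma\in C$ and all $t$. Replacing
$\gamma$ by the geodesic polygon with vertices $\gamma(j/k)$ defines a
continuous $G$-map $C\to\Lambda^{k\rho}M$ which is the identity on $M$. So we
can take $\ell=k\rho$.
\end{proof}

\section{Applications to unit disk bundles}

Theorem~\ref{t:criterion} and Proposition~\ref{p:vanish} together give the
following.

\begin{theo}\label{t:modp}
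If $(\lambda_M)_*[M]=0$ in $H_n(B\pi_1(M);\ff_p)$ for some prime $p>3n$, then
$c^0_{HZ}(D^*M)<\infty$. \qed
\end{theo}

\begin{proof}[Proof of Theorem A]
If $M$ is rationally inessential, the integral class $(\lambda_M)_*[M]$ has
finite order. It vanishes mod $p$ for every prime $p$ not dividing this order,
and we apply Theorem~\ref{t:modp} to such a prime $p>3n$.
\end{proof}

\begin{rema}
Theorem~\ref{t:modp} also covers some rationally essential manifolds. Let
$n\geq4$ and let $p>3n$ be prime. The connected sum of $p$ copies of $T^n$
maps to $T^n$ with degree $p$, and surjectively on $\pi_1$. Finitely many
surgeries on circles kill the kernel on $\pi_1$ without changing the degree.
The result is a manifold whose classifying map $M\to T^n$ has degree $p$.
\end{rema}

\section{The non-orientable case}\label{s:nonor}

As in \cite{FP}, this case follows by passing to a covering.

\begin{coro}
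Let $M$ be a closed, connected, non-orientable Riemannian manifold whose
orientation cover $\overline M$ is rationally inessential. Then
$c^0_{HZ}(D^*M)<\infty$.
\end{coro}

\begin{proof}
Nonconstant contractible orbits in $D^*\overline M$ project to such orbits in
$D^*M$. So an admissible function on $D^*M$ lifts to an admissible function on
$D^*\overline M$ with the same maximum, and Theorem~A applies.
\end{proof}

The hypothesis holds when the twisted rational fundamental class of $M$
vanishes in $B\pi_1(M)$, since the transfer sends its image to
$(\lambda_{\overline M})_*[\overline M]$.

\end{document}
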